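\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\La}{\Lambda}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\nind}{\par\smallskip\noindent}

\title{\bf The critical index of general relativistic polytropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the regular solutions of the Tolman--Oppenheimer--Volkoff equations with the polytropic law $p=K\rho^{1+1/n}$, $0<n<5$. We prove that there is a critical index $n_*\in[3.2,3.4]$. If $n<n_*$, every solution has finite radius, whatever its central pressure. If $n_*<n<5$, some solution has infinite radius and finite mass. This establishes the threshold found numerically by Nilsson and Uggla at $n\approx3.339$. The proof uses a sweeping principle for an autonomous system of order 3, and a dilation which turns a solution for one index into a barrier for the larger ones.
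\end{abstract}

\nind{\it 2020 Mathematics Subject Classification:} 83C55, 35Q75, 34C11, 34C37, 85A15.
\nind{\it Keywords:} Einstein--Euler equations, polytropes, finite radius, dynamical systems, barriers, invariant regions.

\tableofcontents

\section{Introduction}
This article is concerned with the static, spherically symmetric perfect fluids of general relativity, that is, with the solutions of
\begin{equation}\label{TOV}
\frac{dm}{dr}=4\pi r^2\rho,\qquad \frac{dp}{dr}=-(\rho+p)\frac{m+4\pi r^3p}{r(r-2m)},
\end{equation}
when the pressure $p$ and the energy density $\rho$ obey the polytropic law \cite{To}
\begin{equation}\label{EOS}
p=K\rho^{1+\frac1n},\qquad K>0,\ n>0.
\end{equation}
By a theorem of Rendall and Schmidt \cite{RS}, for each $p_c>0$ there is a unique {\it regular solution}, with $m(0)=0$ and $p(0)=p_c$. Its pressure decreases and tends to $0$ when $r$ tends to some $R\in(0,\infty]$. The number $R$ is the radius and $\lim_{r\to R}m(r)$ is the mass. A solution describes a bounded star precisely when $R<\infty$.

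In Newtonian gravity $R<\infty$ if and only if $n<5$ \cite{Ch}. For \eqref{TOV} the answer may depend on $p_c$. Makino \cite{Ma} proved that $R<\infty$ for all $p_c$ when $1<n<3$, see also \cite{RR}. Heinzle, R\"ohr and Uggla \cite[Section 5]{HRU} obtained this for all $n\le3$. If $n>5$ the radius is always infinite \cite{RS}, and the resulting spacetimes are described in \cite{AB}. In the range $3<n<5$ the radius is known to be finite when $p_c$ is small \cite{RS}. Explicit smallness conditions were derived by Simon \cite{Si} and Heinzle \cite{He} from identities of Pohozaev type.

For $3<n<5$ and unrestricted $p_c$, the information available was, to our knowledge, numerical. Nilsson and Uggla \cite{NU} observed that all the radii are finite when $n\lesssim3.339$, and that above this value some isolated central pressures give an infinite radius. The problem of explaining this mathematically is raised in \cite[Section 5]{Si}. Our main result proves that there is such a threshold.

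\begin{theorem}\label{T1}
There exists $n_*\in[3.2,\,3.4]$ with the following properties.
\nind 1- If $0<n<n_*$, every regular solution of \eqref{TOV}--\eqref{EOS} has finite radius.
\nind 2- If $n_*<n<5$, there exist regular solutions with infinite radius. One of them has the least central pressure, and its mass is finite.
\end{theorem}

It is convenient to label the solutions by the central value $h_c$ of the enthalpy
\begin{equation}\label{h}
h=\int_0^p\frac{dp}{\rho+p}=(n+1)\ln\Big(1+\frac p\rho\Big).
\end{equation}
The constant $K$ only fixes the unit of length, so we may set
\begin{equation}\label{H}
H(n)=\inf\{h_c>0:\ R=\infty\},\qquad \inf\emptyset=\infty .
\end{equation}
There is no soft reason for the set $\{n:H(n)<\infty\}$ to be an interval, since two solutions with infinite radius could merge and disappear as $n$ grows. The main step is to exclude this for the first of them.

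\begin{theorem}\label{T2}
Let $3<n<n'\le3.4$. If $H(n)<\infty$, then $H(n')<H(n)$.
\end{theorem}

The threshold is located by the next result.

\begin{theorem}\label{T3}
1- If $n=3.2$, every regular solution has finite radius.
\nind 2- If $3.4\le n<5$, there exists a regular solution with infinite radius such that $p<\rho/2$ everywhere. In particular its speed of sound is less than the speed of light.
\end{theorem}

We do not decide the case $n=n_*$, and we do not count the solutions with infinite radius. The value $3.339$ itself remains a numerical one.

Autonomous systems of order 3 were introduced for \eqref{TOV} in \cite{NU,HRU}. They were used in \cite{BFP} for the analogous problem of the ground states of $\Delta v+v^p+v^q=0$. We choose other variables, in which the regular solutions can be compared with barriers by the classical sweeping method. Theorem \ref{T3}-2 then follows from one explicit barrier. For Theorem \ref{T2} the barrier is a dilation of the solution itself. The device of comparing with a dilation which is not a symmetry, but leaves an error of constant sign, is used in \cite[Section 4.1]{BGV} to prove uniqueness for elliptic equations with two homogeneities. Here the sign of the error depends on the solution, and it is obtained from the a priori estimates of the Appendix.

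No numerical integration is involved. The decimal numbers in the computations are explicit rational numbers or rounded values of elementary expressions.

\section{The system of order 3}
From now on $3<n<5$. We put $\nu=n+1$ and $\beta=1/\nu$.

\subsection{The change of variables}
We take $h\in(0,h_c]$ as independent variable. A dot denotes $-d/dh$, and the words increasing and decreasing refer to this outward direction, unless another variable is named. Set
\begin{equation}\label{Lambda}
\La=3+\frac\rho p=\frac52+\frac12\coth\frac h{2\nu},\qquad j=\beta\Big(\La-\frac52\Big).
\end{equation}
Then $\La$ increases from $\La_c=\La(h_c)>3$ to $\infty$. Define $k,\theta>0$ and $c\in(0,1)$ by
$$
k=\frac{m/r+4\pi r^2p}{\sqrt{1-2m/r}},\qquad \sinh^2\theta=k^2+8\pi r^2p,\qquad c=\frac k{\sinh\theta},
$$
and put $u=c^2$. Let $e=\sqrt{1-2m/r}$, $\varpi=4\pi r^2p$ and $\partial=er\frac d{dr}$. Then $\cosh\theta=k+e$, and \eqref{TOV} gives
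$$
\partial h=-k,\qquad \partial\varpi=\varpi(2\cosh\theta-\La k),\qquad \partial k=\La\varpi-k\cosh\theta .
$$
It follows that
\begin{equation}\label{S1}
\dot\theta=\frac1c-2c,\qquad \dot u=(1-u)(\La-4c\coth\theta).
\end{equation}
Our main unknowns are
\begin{equation}\label{yz}
y=3c\coth\frac\theta2,\qquad z=\frac{1-u}{u}\,y,\qquad D=y-\La,\qquad P=zD .
\end{equation}
Since $4c\coth\theta=\frac23y+\frac{6u}y$ and $\frac c{\sinh\theta}=\frac{y^2-9u}{6y}$, we obtain the autonomous system
\begin{equation}\label{S2}
\dot y=\frac{y^2-9}6-\frac P2,\qquad
\dot z=z\Big(D-\frac y6-\frac z3+\frac{9+P}{2y}\Big),\qquad
\dot\La=\beta(\La-2)(\La-3).
\end{equation}
The first two equations follow from \eqref{S1} for an arbitrary function $\La(h)$. We also have
\begin{equation}\label{Ddot}
\dot D=I+D\Big(\frac{y+\La}6-\frac z2\Big),\qquad I:=\frac{\La^2-9}6-\dot\La=(\La-3)\,i,\qquad i:=\frac{\La+3}6-\beta(\La-2).
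\end{equation}
As $\La$ runs through $(3,\infty)$, $I$ changes sign once, from positive to negative. It has the sign of the quantity $I_1$ of \cite{Si}.

Near the centre, $p$ and $m/r^3$ are smooth functions of $r^2$ and of the parameters, and $dh/d(r^2)<0$. Hence $u$, $\theta^2$, $c/\theta$, $y$ and $P$ are smooth in $(h,h_c,\nu)$ up to $h=h_c$. At the centre $u=0$, $y=\La$ and $\dot u=\La/3$. Thus $z\sim3/(h_c-h)$ and $P=3\dot D$ there, and \eqref{Ddot} yields
\begin{equation}\label{centre}
D=0,\qquad \dot D=\tfrac25I,\qquad P=\tfrac65I\qquad\text{at }h=h_c .
\end{equation}
We write $y(h;h_c)$ when the central value matters.

\subsection{Solutions with infinite radius}

\begin{lemma}\label{L1}
A regular solution has infinite radius if and only if $\theta\le h$ on $(0,h_c)$. If the radius is finite for some $h_c$, then $y$ is bounded near $h=0$, uniformly for central values close to $h_c$.
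\end{lemma}
\begin{proof}
The function $\theta-h$ is increasing, because $\dot\theta+1=(1-c)(1+2c)/c$. Suppose $R=\infty$. Then $\int^\infty k\,dr/r\le h_c$, so $\liminf_{r\to\infty}k=0$. Since $\rho$ decreases,
\begin{equation}\label{mean}
4\pi r^2\rho\le 3m/r\le3k .
\end{equation}
Hence $\liminf_{r\to\infty}\theta=0$, and $\theta<h$ everywhere.

If $R<\infty$, then $\sinh\theta\ge m/r$ stays away from $0$ as $h\to0$. So $\theta(h_1)>h_1$ for some $h_1$, and this persists for nearby parameters. For $h\le h_1$ we have $\theta\ge\theta(h_1)-h_1$, and $y\le3\coth(\theta/2)$ is bounded.
\end{proof}

The two behaviours below were identified in \cite{NU,HRU}, and the inequality $I(h_c)>0$ is Simon's criterion \cite{Si}.

\begin{lemma}\label{L2}
1- If $R=\infty$, then as $h\to0$
\begin{equation}\label{ends}
\text{either (i) }\ (hy,\,z/y)\to(6,0),\qquad\text{or (ii) }\ (hy,\,z/y)\to\Big(\frac{3\nu}2,\,1-\frac4\nu\Big).
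\end{equation}
In case (i) the mass is finite.
\nind 2- If $R=\infty$, then $I(h_c)>0$, and $D>0$, $y\ge6j$ on $(0,h_c)$.
\nind 3- If $h_c$ is so small that $I(h_c)\le0$, then $D\le0$ on $(0,h_c]$.
\end{lemma}
\begin{proof}
1- Put $U=4\pi r^3\rho/m$ and $V=m/(rh)$. They are bounded by \eqref{mean} and Lemma \ref{L1}, and
$$
rU_r=U\big(3-U-nV+O(h)\big),\qquad rV_r=V\big(U+V-1+O(h)\big).
$$
For a bounded solution of an asymptotically autonomous planar system whose limit system has finitely many equilibria, the omega-limit set is an equilibrium, or contains a periodic orbit or a cycle of equilibria and connecting orbits of the limit system \cite{Th}. Multiply the limit field by $B=U^{\alpha-1}V^{\alpha}$, where $\alpha=\frac2{n-1}$. The divergence becomes $\frac{5-n}{n-1}B$, which is positive and locally integrable. This excludes periodic orbits and cycles. The limit is neither $(0,0)$ nor $(3,0)$, since $U$, respectively $V$, would eventually increase. Hence it is $(0,1)$ or $(\frac{n-3}{n-1},\frac2{n-1})$. Now \eqref{ends} follows from
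$$
hy=\frac{6}{V+2U/\nu}+o(1),\qquad \frac zy=\frac{2U}{\nu V}+o(1).
$$
In case (i), $h=r^{-1+o(1)}$ and $\rho=r^{-n+o(1)}$, so the mass is finite.

\nind 2- and 3- By \eqref{Ddot}, the derivative of $\chi D$ is $\chi I$ for some positive function $\chi$ which tends to $0$ at the centre. This gives 3. In general $\chi D$ starts from $0$, increases while $I>0$, and decreases afterwards. If $R=\infty$, then $hD$ has a positive limit by \eqref{ends}, since $h\La\to\nu<6$. Therefore $I(h_c)>0$ and $D>0$ throughout.

Finally, $2\operatorname{artanh}(3/y)-h$ has the derivative $3P/(y^2-9)>0$ and tends to $0$. Hence
$$
y\ge3\coth\frac h2\ge\frac3\nu\coth\frac h{2\nu}=6j.\qedhere
$$
\end{proof}

By Lemma \ref{L1} the condition $R=\infty$ is closed in $(h_c,n)$. By Lemma \ref{L2} it keeps $h_c$ away from $0$, locally uniformly in $n$. Consequently $H$ is lower semicontinuous, and the infimum \eqref{H} is attained when it is finite. We then call the solution with $h_c=H(n)$ the {\it first solution}.

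\subsection{Barriers}
For positive functions $Y$ and $L$ of $h$ we set
\begin{equation}\label{N}
\begin{gathered}
P[Y]=\frac{Y^2-9}3-2\dot Y,\qquad a[Y]=\frac{\dot Y}Y+\frac{\dot P[Y]}{P[Y]}-\frac3Y,\\
\CN_L[Y]=a[Y](Y-L)-(\dot Y-\dot L)-(Y-L)^2+\tfrac13P[Y].
\end{gathered}
\end{equation}
Where $D>0$, the first two equations of \eqref{S2} say that $P=P[y]$ and $a[y]=\dot D/D+D-z/3$, that is, $\CN_\La[y]=0$. Since $a[Y]$ does not involve $L$,
\begin{equation}\label{shift}
\CN_{L+\mu}[Y]=\CN_L[Y]+\dot\mu+\big(2(Y-L)-a[Y]\big)\mu-\mu^2 .
\end{equation}

\begin{definition}
Let $0\le h_1<h_0$. A {\it barrier} on $(h_1,h_0]$ is a continuous, piecewise smooth function $Y$, whose corners are concave, such that $Y(h_0)=\La(h_0)$, $Y>\La$ on $(h_1,h_0)$, and
$$
P[Y]>0,\qquad\CN_\La[Y]>0
$$
on each smooth piece, the point $h_0$ included.
\end{definition}

\begin{lemma}\label{L3}
1- If there is a barrier on $(0,h_0]$ which tends to $\infty$ as $h\to0$, then $H(n)<h_0$.
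\nind 2- Assume $H=H(n)<\infty$. Then $y(\cdot;h_c)<y(\cdot;H)$ on $(0,h_c]$ for all $h_c<H$.
\nind 3- If moreover $Y$ is a barrier on $(h_1,h_0]$ and $h_0\le H$, then $y(\cdot;H)\ge Y$ on $(h_1,h_0]$.
\end{lemma}
\begin{proof}
Let $Y$ be a barrier. We begin with two remarks.

First, no solution $y$ touches $Y$ from below at a point of $(h_1,h_0)$. Such a point is not the centre of $y$, where $y=\La$, and it is not a concave corner. At any other point of contact $\dot y=\dot Y$ and $\ddot y\le\ddot Y$. Hence $P[y]=P[Y]$ and $a[y]\ge a[Y]$, and we would get $0=\CN_\La[y]\ge\CN_\La[Y]>0$.

Second, $\CN_\La[Y]=\frac23I-\frac53(\dot Y-\dot\La)$ at $h_0$. Comparing with \eqref{centre}, we see that $y(h;h_0)>Y(h)$ for $h<h_0$ close to $h_0$. By continuity, $y(\cdot;h_c)$ exceeds $Y$ at such a point when $h_c$ is close enough to $h_0$.

\nind 1- Let $\bar h$ be the supremum of those $h'<h_0$ such that $y(\cdot;h_c)<Y$ on $(0,h_c]$ for all $h_c<h'$. Then $\bar h>0$ by Lemma \ref{L2}-3, and $\bar h<h_0$ by the second remark. We have $y(\cdot;\bar h)\le Y$, and the inequality is strict by the first remark. If this solution had finite radius, Lemma \ref{L1} and the divergence of $Y$ would preserve the strict inequality for $h_c$ near $\bar h$. This contradicts the choice of $\bar h$.

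\nind 2- Repeat this argument with $Y=y(\cdot;H)$ and $h_0=H$. If $\bar h<H$, then $y(\cdot;\bar h)$ has finite radius, so it must touch $Y$. Since $D>0$ at the point of contact, both solutions have the same $(y,z)$ there. They then coincide on $(0,\bar h)$, which contradicts $Y(\bar h)>\La(\bar h)$.

\nind 3- Fix $h_2\in(h_1,h_0)$. For $h_c>h_2$ close to $h_2$ we have $y(\cdot;h_c)<Y$ on $[h_2,h_c]$. By the second remark this fails for a first value $\bar h<h_0$. By the first remark the contact takes place at $h_2$. Hence $Y(h_2)=y(h_2;\bar h)<y(h_2;H)$.
\end{proof}

\section{The case $3.4\le n<5$}
\begin{proof}[Proof of Theorem \ref{T3}-2]
Here $0<\beta\le\frac5{22}$. Put $x=\La-2$, so that $\dot x=\beta x(x-1)$. For $x\ge3$ define
$$
D=\frac{(x-3)(3x-5)}{6x},\qquad Y=\La+D=\frac{3x}2-\frac13+\frac5{2x}.
$$
The value $x=3$ corresponds to $p=\rho/2$. By Lemma \ref{L3}-1 it suffices to show that $Y$ is a barrier. We have
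$$
P:=P[Y]=\Big(\frac34-3\beta\Big)x^2+\Big(3\beta-\frac13\Big)x+5\beta-\frac{25}{54}-\Big(5\beta+\frac59\Big)\frac1x+\frac{25}{12x^2}>0 .
$$
Primes denote $d/dx$. The two inequalities below are affine in $\beta$, so we check them for $\beta=0$ and $\beta=\frac5{22}$.

\nind{\it Step 1: $(x+\frac83)P'-2P>0$.} For these two values of $\beta$ the left-hand side equals
$$
\frac{13x}3+\frac1{27}+\frac5{3x}-\frac{185}{27x^2}-\frac{100}{9x^3}\qquad\text{and}\qquad
\frac x{66}-\frac{124}{297}+\frac{335}{66x}-\frac{1135}{297x^2}-\frac{100}{9x^3}.
$$
The first expression is clearly positive. The second exceeds $2.56/x-0.42>0$ on $[3,6]$, and $x/66+4/x-0.42>0$ on $[6,\infty)$.

\nind{\it Step 2.} By Step 1,
$$
\CN_\La[Y]\ge\CN_1:=\beta x(x-1)\Big(\frac{6D}{3x+8}+\frac{DY'}Y-D'\Big)-\frac{3D}Y-D^2+\frac P3 .
$$
For $\beta=0$ we use $Y/3-D\ge\frac53$ and get $\CN_1\ge Y^2/9-D^2-2>0$. For $\beta=\frac5{22}$,
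$$
891x^2(3x+8)(9x^2-2x+15)\,\CN_1=x^2\,\Pi(x-3)+1043550\,x-594000,
$$
where
$$
\Pi(v)=1215v^4+9801v^3-86898v^2+181912v+213870 .
$$
For $v\ge0$ we have $1215v^4+213870\ge32000v^2$ and $9801v^3+181912v\ge84000v^2$. Thus $\Pi\ge0$ and $\CN_1>0$.
\end{proof}

\section{The case $3<n\le3.4$}
In this section $\frac5{22}\le\beta<\frac14$. Along a solution with infinite radius we define
\begin{equation}\label{EF}
E=2D-a[y]=\frac56z-\frac ID+\frac56D-\frac\La3,\qquad F=E+j .
\end{equation}
These functions are continuous up to the centre. Put
\begin{equation}\label{b}
b(\La)=\max\{1.6-0.15\La,\ 0.85\}.
\end{equation}
By Proposition \ref{PA} of the Appendix,
\begin{equation}\label{F1}
F>j-\frac53\quad\text{everywhere},
\end{equation}
\begin{equation}\label{F2}
F>\frac56D+b+j-\frac\La3\ \ge\ \frac56D+b-\frac{14\La+75}{132}\quad\text{where }j\le2 .
\end{equation}

\subsection{Lower estimates of the first solution}

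\begin{lemma}\label{L4}
Let $\La_0\in\{4,5\}$. If the first solution exists and $\La_c\le\La_0$, then it satisfies
\begin{equation}\label{low}
D\ge\min\Big\{\frac{\La-\La_0}{\La_0-1},\ \frac{\La-5/2}8\Big\}\qquad\text{where }\La\ge\La_0\text{ and }j<\tfrac53 .
\end{equation}
\end{lemma}
\begin{proof}
In this proof $D$ denotes the right-hand side of \eqref{low}, $Y=\La+D$, $P=P[Y]$, and primes denote $d/d\La$. By Lemma \ref{L3}-3 it is enough to check that $Y$ is a barrier. On a piece where $D'=\kappa$,
$$
\CN_\La[Y]=\frac{Y^2}9-1-D^2-\frac{3D}Y-\dot\La\Big(\frac{2+5\kappa}3-D\frac{Y'}Y-D\frac{P'}P\Big).
$$

On the first piece $Y=g(\La-1)$ with $g=\frac{\La_0}{\La_0-1}$, and $\La\le7.5$, $D\le\frac58$. We have $P(\La_0)>0$ and
$$
\La P'-P=\tfrac13g^2(\La^2-1)+3-2g\beta(\La^2-6)>0 .
$$
Hence $P>0$ and $P'/P\ge1/\La$. Once this bound is inserted, the coefficient of $\dot\La$ is negative, so we may take $\beta=\frac14$. Then $\dot\La(\frac1\La+\frac1{\La-1})-\frac3Y\ge\frac{\La-5}2$. This gives
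$$
\CN_\La[Y]\ge\frac{6+11D-17D^2}{36}\quad\text{if }\La_0=4,\qquad
\CN_\La[Y]\ge\frac{11+10D-40D^2}{72}\quad\text{if }\La_0=5 .
$$
Both expressions are positive on $[0,\frac58]$.

On the second piece $Y=\frac52+9D$, with $\frac3{10}\le D\le\frac{11}{12}$, $j\le2D$ and $\dot\La\le16D^2$. Hence $P\ge15D-9D^2-\frac{11}{12}>0$. Also $P'=\frac94(\frac Y3-2j)\ge0$, because $j\le\frac53$. Therefore
$$
\CN_\La[Y]\ge-\frac{11}{36}+5D-6D^2+\frac{18D^3-3D}{Y}\ge-4D^2+\frac{40}9D-\frac12>0 .\qedhere
$$
\end{proof}

\subsection{The effect of a dilation}
Put
$$
f=h\dot\La=(\La-2)(\La-3)\ln\frac{\La-2}{\La-3},\qquad G(\theta)=\frac d{d\theta}(\theta\coth\theta),\qquad\Gamma=4c\,G(\theta).
$$
From \eqref{Lambda} we get $hj\ge1$ and $\dot f=(2j-\frac1h)f$. Thus
\begin{equation}\label{f}
\dot f\ge jf,\qquad f\le\La-\tfrac52,\qquad \dot\La\le j\big(\La-\tfrac52\big).
\end{equation}

\begin{lemma}\label{L5}
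Along any regular solution, for $h<h_c$,
$$
0<\Gamma\le\frac{16}{y+z},\qquad \frac{\dot\Gamma}\Gamma\ge-\frac{y+z}6+z\Big(\frac\La{2y}-\frac8{5y^2}\Big).
$$
\end{lemma}
\begin{proof}
With $T=\tanh\frac\theta2=3c/y$ we have
$$
G=\frac43T-\sum_{l\ge2}\frac{4\,T^{2l-1}}{(2l+1)(2l-1)(2l-3)},\qquad\text{hence}\qquad 1-\frac{T^2}4\le\frac{3G}{4T}\le1-\frac{T^2}5 .
$$
In particular $\Gamma\le16u/y=16/(y+z)$. Since $G'=2-2G\coth\theta$, these bounds also give $2TG'/G=1-\tau T^2$ with $1\le\tau\le\frac75$. By \eqref{S1},
$$
\frac{\dot\Gamma}\Gamma=\frac{\dot u}{2u}+\frac{G'}G\,\frac{1-2u}c=\frac{z\La}{2y}-\frac{y+z}6-\frac1y\Big(3(1-u)+\frac32\tau(1-2u)\Big).
$$
The last bracket is at most $\frac85\frac{1-u}u=\frac{8z}{5y}$. Indeed, for $u\le\frac12$ this follows from $7.2u^2-6.7u+1.6\ge0$, and for $u\ge\frac12$ from $(2u-1)^2\ge0$.
\end{proof}

The quantity $\CS$ of the next lemma will be the first order error of the dilated solution.

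\begin{lemma}\label{L6}
Assume $H=H(n)<\infty$ and consider the first solution. Choose
$$
\lambda=0\ \text{ if }\La_c\le4,\qquad\lambda=\frac1{1.9}\ \text{ if }4<\La_c\le5,\qquad\lambda=\frac1{1.06}\ \text{ if }\La_c>5,
$$
and set $\mu_1=(1+\lambda)f-\lambda\La+\lambda\Gamma$. Then $\mu_1>0$ and $\CS:=\dot\mu_1+E\mu_1>0$ on $(0,H]$.
\end{lemma}
\begin{proof}
{\it Case 1: $\La_c\le4$.} By \eqref{f}, $\CS\ge fF$. By \eqref{F1} we only have to prove $F>0$ where $j<\frac53$, and there $\La<\frac{59}6$. We use \eqref{F2}, together with $D\ge0$ for $\La\le4$, and with \eqref{low} for $\La\ge4$. The resulting lower bound of $F$ is piecewise linear in $\La$. It is positive at the nodes $3$, $4$, $4.9$, $5$ and $\frac{59}6$.

\nind{\it Case 2: $\La_c>4$.} Write $\mu_1=\lambda(A+\Gamma)$ with $A=(1+\frac1\lambda)f-\La$. By \eqref{f}, $f/\La$ is increasing. Since $f=2\ln2>4/2.9$ at $\La=4$ and $f=6\ln\frac32>5/2.06$ at $\La=5$, we get $A>0$. Moreover \eqref{f} gives $\dot A\ge j(A+\frac52)$. Hence
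\begin{equation}\label{SW}
\lambda^{-1}\CS\ge W+\dot\Gamma+E\Gamma,\qquad W:=AF+\tfrac52j .
\end{equation}
We claim that
\begin{equation}\label{W}
W\ge\tfrac52j\ \text{ where }F\ge0,\qquad W\ge j+\tfrac94D\ \text{ where }F<0 .
\end{equation}
The first assertion is clear. Where $F<0$ we have $j<\frac53$, and \eqref{F2} gives $\frac94D\le2.7(\frac\La3-0.85-j-|F|)$. Thus
\begin{equation}\label{W1}
W-j-\tfrac94D\ge0.0545\La-0.092-(A-2.7)|F| .
\end{equation}
We may assume $A>2.7$.

If $\La_c>5$, then $A\le1.06\La-5.15$ by \eqref{f}, and $|F|\le\frac5{22}(\frac{59}6-\La)$ by \eqref{F1}. So the right-hand side of \eqref{W1} is at least $0.2409\La^2-4.0986\La+17.451$.

If $4<\La_c\le5$, then $A\le1.9\La-7.25$, so $\La>5$. By \eqref{F2} and \eqref{low} with $\La_0=5$, we have $\La<7.5$ and $|F|\le0.76-0.1022\La$. So the right-hand side of \eqref{W1} is at least $0.19418\La^2-2.4064\La+7.47$.

Both trinomials have negative discriminant, which proves \eqref{W}. At the centre $\Gamma=0$ and $\dot\Gamma>0$, so $\CS>0$. Elsewhere, \eqref{SW} and Lemma \ref{L5} give $\CS\ge\lambda\Gamma\Phi$, where
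\begin{equation}\label{Phi}
\Phi=E+\Big(\frac W{16}-\frac16\Big)(y+z)+z\Big(\frac\La{2y}-\frac8{5y^2}\Big).
\end{equation}
Finally $\Phi>0$ by Lemma \ref{LA} of the Appendix.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Assume $H=H(n)<\infty$. Let $(\theta,c)$ be the first solution and let $\lambda$ be as in Lemma \ref{L6}. For small $\epsilon>0$ put $\ell=1-\lambda\epsilon$, and define on $(0,\ell H]$
$$
\theta_\epsilon(\ell h)=\ell\theta(h),\qquad c_\epsilon(\ell h)=c(h),\qquad Y_\epsilon=3c_\epsilon\coth\frac{\theta_\epsilon}2 .
$$
The pair $(\theta_\epsilon,c_\epsilon)$ solves \eqref{S1} with $\La$ replaced by the function $L_\epsilon$ given by
$$
L_\epsilon(\ell h)=\ell^{-1}(\La-4c\coth\theta)+4c\coth(\ell\theta).
$$
Hence $\CN_{L_\epsilon}[Y_\epsilon]=0$. The function \eqref{Lambda} associated with the parameter $(1+\epsilon)\nu$ is $\La_\epsilon(h)=\La(h/(1+\epsilon))$. Put $\mu=\La_\epsilon-L_\epsilon$. Expanding in $\epsilon$ and using \eqref{shift}, we get
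\begin{equation}\label{exp}
\begin{gathered}
\mu(\ell h)=\epsilon\mu_1(h)+O(\epsilon^2h^{-1}),\qquad (Y_\epsilon-L_\epsilon)(\ell h)=D(h)+O(\epsilon h^{-1}),\\
\CN_{\La_\epsilon}[Y_\epsilon](\ell h)=\epsilon\,\CS(h)+O(\epsilon^2h^{-2}).
\end{gathered}
\end{equation}

These expansions are uniform on $(0,H]$. Indeed, away from $h=0$ all the functions are smooth in $(h,\epsilon)$. This includes the centre, where $\theta^2$ and $c/\theta$ are smooth and $P=\frac65I>0$. Near $h=0$ we use \eqref{S2} to eliminate the derivatives. Then $h\mu$, $h^2\dot\mu$, $h(Y_\epsilon-L_\epsilon)$ and $h\,a[Y_\epsilon]$ become smooth functions of $(\epsilon,h,hy,z/y)$ in a neighbourhood of either limit point \eqref{ends}. Here we use that $hD$ has a positive limit.

As $h\to0$ we have $h\mu_1\to\nu$ and $h^2\dot\mu_1\to\nu$. Therefore $h^2\CS$ tends to $\nu(6-\nu)$ in case \eqref{ends}-(i), and to $\nu(\nu-2)$ in case \eqref{ends}-(ii). With Lemma \ref{L6} this gives $\inf h^2\CS>0$. So $\CN_{\La_\epsilon}[Y_\epsilon]>0$ on $(0,\ell H]$ for small $\epsilon$.

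Next, $P[Y_\epsilon]>0$. Near the centre this holds by continuity, and elsewhere because $P[Y_\epsilon]$ has the sign of $Y_\epsilon-L_\epsilon$. At $\ell H$ we have $Y_\epsilon=L_\epsilon=\La_c/\ell$, hence $Y_\epsilon-\La_\epsilon=-\mu<0$. On the other hand $\dot D(H)>0$, and $hD$ has a positive lower bound away from the centre. Thus $Y_\epsilon-\La_\epsilon$ has a zero $h_0<\ell H$ and is positive on $(0,h_0)$.

So $Y_\epsilon$ is a barrier on $(0,h_0]$ for the parameter $(1+\epsilon)\nu$, and it tends to $\infty$ as $h\to0$. By Lemma \ref{L3}-1,
\begin{equation}\label{local}
H(\tilde n)<H(n)\qquad\text{for all }\tilde n>n\text{ close enough to }n .
\end{equation}
Now let $n<n'\le3.4$. The lower semicontinuous function $H$ attains a finite minimum on $[n,n']$. Applying \eqref{local} at a minimum point, we see that this point can only be $n'$. \qed

\subsection{Proof of Theorems \ref{T3}-1 and \ref{T1}}
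\begin{proof}[Proof of Theorem \ref{T3}-1]
Let $\nu=4.2$ and suppose that some solution has infinite radius. By \eqref{ends}, as $h\to0$,
$$
\frac1\La\Big(\frac56z-\frac ID\Big)\quad\text{tends to}\quad\frac16\quad\text{or to}\quad\frac{11}{12}-\frac3\nu=\frac{17}{84}.
$$
Both limits are less than $\frac29$. This contradicts Proposition \ref{PA}-3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $n_*=\inf\{n\in(3,5):H(n)<\infty\}$. By Theorems \ref{T2} and \ref{T3}, we have $3.2\le n_*\le3.4$, and $H<\infty$ on $(n_*,5)$. Assertion 1 holds by definition for $n>3$, and by \cite{HRU} for $n\le3$.

It remains to show that the first solution has finite mass when $n>n_*$. By Lemma \ref{L2} we must exclude \eqref{ends}-(ii). In the variables $\eta=hy$, $\zeta=z/y$ and $t=-\ln h$, system \eqref{S2} reads
$$
\eta_t=\eta\Big(\frac\eta6-1-\frac\zeta2(\eta-h\La)\Big)-\frac32h^2,\qquad
\zeta_t=\zeta(1+\zeta)\Big(\frac23\eta-h\La\Big)+\frac{6h^2\zeta}\eta .
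$$
In case (ii), its Jacobian matrix along the first solution tends to a matrix with trace $3-\frac\nu2$ and determinant $\frac12(\nu-2)(\nu-4)$. For $4.2\le\nu<6$ the eigenvalues are not real. The polar angle of a nonzero solution of the linearized system then has, for large $t$, a derivative bounded away from $0$. So its first component changes sign.

Now take the difference between the first solution and the solution with central value $h_c<H$. Normalize it at a fixed $t$ and let $h_c\uparrow H$. A subsequence converges to a nonzero solution of the linearized system. Its first component is nonnegative by Lemma \ref{L3}-2, a contradiction.
\end{proof}

\appendix
\section{Appendix}
We keep the assumption $\frac5{22}\le\beta<\frac14$ and consider a solution with infinite radius. By \eqref{Ddot} and \eqref{f},
\begin{equation}\label{I1}
I_4:=\frac{(\La-3)(12-\La)}{12}\le I\le\frac{(\La-3)(63-4\La)}{66}\le\min\Big\{\La-3,\frac\La3\Big\},
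\end{equation}
\begin{equation}\label{I2}
I\ge\frac{\La^2-9}6-j\Big(\La-\frac52\Big).
\end{equation}
Note also that $j\le2$ implies $\La\le11.3$.

\subsection{The a priori estimates}

\begin{proposition}\label{PA}
Let $b$ be given by \eqref{b}. The following inequalities hold on $(0,h_c]$, the value at the centre being understood as a limit.
\nind 1- $\frac56z-I/D>b$ where $j\le2$.
\nind 2- $E>-\frac53$.
\nind 3- If $n=3.2$, then $\frac56z-I/D>\frac29(\La-3)$.
\end{proposition}
\begin{proof}
Let $B$ be a continuous, piecewise linear function of $\La$ and let $\delta\in\{0,\frac56\}$. Put
$$
X=\frac56P-I-BD+\delta D^2,\qquad w=\frac{9+P}{2y}.
$$
From \eqref{S2} and \eqref{Ddot}, $\dot P=P\big(D+\frac\La6+w-\frac56z+\frac ID\big)$. Hence, at a point where $X=0$ and $D>0$, we have $\dot X=\Psi$, where
\begin{equation}\label{Psi}
\begin{aligned}
\Psi={}&I\Big(\frac\La6-\frac75B\Big)-\dot I+\Big[\Big(1+\frac95\delta\Big)I-B\Big(\frac\La6+\frac25B\Big)-\dot B\Big]D\\
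&+\Big[\Big(\frac56+\frac\delta5\Big)B+\frac\delta2\La\Big]D^2-\delta\Big(\frac23-\frac\delta5\Big)D^3+\frac56Pw .
\end{aligned}
\end{equation}
At the centre $X=0$ by \eqref{centre}. There the same computation produces the additional term $-\frac56P\lim X/D=-\frac52\dot X$, so that $\frac72\dot X=\Psi$.

Suppose that, on some interval of values of $\La$, we have $\Psi>0$ whenever $X=0$. Then the inequality $X/D>0$ propagates outwards on this interval, and it holds at the centre if $\La_c$ belongs to the interval. So in each case we assume $X=0$ and prove $\Psi>0$. We recall that $D\ge0$ and $P>0$. We shall use
$$
w_0:=\frac{9+\frac65I}{2\La},\qquad \frac{27}{10\La}+\frac34-\frac\La{20}\le w_0\le\frac32 .
$$

\nind 1- Take $B=b$ and $\delta=0$. Here $I>0$ and $\dot B\le0$. The number $w$ is the mean of $w_0$ and $0.6b$ with weights $\La$ and $D$, so $w\ge w_0-D/\La$. Thus $\Psi\ge C_0+C_1D+C_2D^2$, where
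$$
C_0=I\Big(\frac\La6+w_0-\frac75b\Big)-\dot I,\qquad C_1=I\Big(1-\frac1\La\Big)-\psi,\qquad C_2=b\Big(\frac56-\frac1\La\Big)>0,
$$
and $\psi=b\big(\frac\La6+\frac25b-\frac9{2\La}\big)$. We have $\dot I/I=\beta(\La-2)(\frac\La3-2j)/i$, and $(\frac\La3-2j)/i$ is a decreasing function of $\beta$. Hence
\begin{equation}\label{Idot}
\frac{\dot I}I\le\frac{\La-2}4\cdot\frac{(75-8\La)_+}{63-4\La}.
\end{equation}

Let first $\La\le9$. Then $C_0/I\ge\phi(\La)-\frac75b$, where
$$
\phi(\La)=\frac{27}{10\La}+\frac{2805}{16(63-4\La)}-\frac{23\La}{60}-\frac{23}{16}.
$$
This function is convex, with $\phi(4)=1.4342$, $\phi'(4)=-0.2346$, $\phi(6)=1.2077$ and $\phi'(6)=0.0027$. Its tangent at $4$ lies above $\frac75b$ on $[3,5]$, and its tangent at $6$ lies above $\frac75b=1.19$ on $[5,9]$. So $C_0>0$. Next, $\psi<0$ on $[3,4]$. On $[4,5]$, $[5,7]$ and $[7,9]$ we have respectively $\psi\le0.28$, $0.74$, $1.14$, while $I_4(1-1/\La)\ge0.5$, $0.93$, $1.28$. So $C_1>0$.

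Let now $\La\ge9$ and $j\le2$. Then $I\ge\frac78$, by \eqref{I1} for $\La\le10.5$ and by \eqref{I2} beyond. Also $\dot I/I\le0.2$ by \eqref{Idot}, and $\psi\le1.56$. Hence $\Psi\ge0.5-0.8D+0.6D^2>0$.

\nind 2- For $\La\le7.55$ the assertion follows from 1. For $\La\ge7.55$ take $B=(\La-5)/3$ and $\delta=\frac56$, so that $X=(E+\frac53)D$. Put $w_1=1.35-\La/12$. Then $w_1\le w_0$ and $w_1<\frac34$.

We claim that $w+D/2\ge w_1$. We may suppose $D\le\frac32$. Then $P=\frac65(I+BD)-D^2\ge\frac65I-\frac D2$, and
$$
2y\Big(w_1-\frac D2\Big)\le2\La w_1-\frac D2\le9+P,
$$
which proves the claim. In \eqref{Psi} we write $-\frac5{12}D^3=\frac D2(\frac56P-I-BD)$ and apply the claim. We also use
$$
B\Big(\frac\La6+\frac25B-w_1\Big)\le(\La-3)\frac{23\La-144}{180}.
$$
The result is $\Psi\ge(\La-3)(q_0+q_1D+\frac{47}{72}D^2)$, where
$$
q_0=i\,\frac{221-23\La}{60}+(\La-2)\Big(\beta^2(2\La-5)-\frac{\beta\La}3\Big),\qquad
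q_1=2i-\frac\beta3(\La-2)-\frac{23\La-144}{180}.
$$
We decrease $q_0$ by replacing $\beta^2$ with its tangent at $\frac5{22}$. The bound is then affine in $\beta$, and only the two endpoints have to be checked. With $x=\La-9$ we find
$$
\begin{array}{c|c|c|c}
\beta&q_0&-q_1&\frac{47}{18}q_0-q_1^2\\[1mm]\hline
5/22&0.02314+0.01155x+0.05078x^2&0.06212+0.32475x&0.0566-0.0102x+0.0271x^2\\
1/4&0.44883+0.22494x+0.07258x^2&0.43333+0.37778x&0.984+0.260x+0.0468x^2
\end{array}
$$
The trinomials of the last column are positive on $\mathbb R$. Hence $\Psi>0$.

\nind 3- For $\La\le6.825$ the assertion follows from 1. For $\La\ge6.825$ take $B=\frac29(\La-3)$ and $\delta=0$. Now $i=(41-3\La)/42$, and
$$
\frac\Psi{\La-3}=q_0+q_1D+\frac5{27}D^2+w\Big(i+\frac29D\Big),
$$
where $i+\frac29D>0$ because $P>0$, and
$$
q_0=i\,\frac{84-13\La}{90}+\frac5{441}(\La-2)(3\La-25),\qquad q_1=i-\frac{311\La-468}{2835}.
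$$
If $\La\le8$, then $q_0\ge-0.28$ and $q_1\ge-0.31$. So $\Psi>0$ when moreover $D\ge3$.

In all the other cases $w\ge w_2:=9/(\La+8)$. Indeed, for $\La\le8$ and $D\le3$ we have $I\ge1.8$, hence $w\ge0.64$. For $\La\ge8$ the quantity $9+P-2w_2y$ is an increasing function of $D$, and $y\ge6j$ by Lemma \ref{L2}. At $y=6j$,
$$
w=\frac{3\La^2+14\La+876}{300\La-750}.
$$
This exceeds $w_2$, since $3\La^3+38\La^2-1712\La+13758\ge62\La^2-1712\La+13758>0$.

After replacing $w$ by $w_2$ we are left with a trinomial in $D$. The opposite of its discriminant is
$$
\big(3.02\cdot10^{-5}\La^2-7.49\cdot10^{-4}\La-0.2077\big)+(0.2159+0.02759\La)\,w_2-\frac4{81}w_2^2 .
$$
This is at least $-0.213+0.245-0.019>0$. Hence $\Psi>0$.
\end{proof}

\subsection{Positivity of $\Phi$}

\begin{lemma}\label{LA}
Let $h<h_c$ and $\La\ge4$, and let $W$ satisfy \eqref{W}. Then the quantity $\Phi$ defined in \eqref{Phi} is positive.
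\end{lemma}
\begin{proof}
The last term of \eqref{Phi} is positive. We distinguish three cases.

\nind{\it Case 1: $j\ge2$.} Then $F>0$ and $W\ge5$. Since $E>-\frac53$ and $y\ge6j\ge12$, we get $\Phi\ge-\frac53+12(\frac5{16}-\frac16)>0$.

\nind{\it Case 2: $j\le2$ and $D\ge\La/2$.} Then $F>0$ by \eqref{F2}, and $I/D\le\frac23$ by \eqref{I1}. Using Proposition \ref{PA}-1,
$$
\Phi\ge\frac23z-\frac ID+\frac23D-\frac\La2+\frac{5j}{32}y\ \ge\ \frac45b-\frac2{15}-\frac\La6+0.053\La\Big(\La-\frac52\Big)>0 .
$$

\nind{\it Case 3: $j\le2$ and $D\le\La/2$.} We have $W/16\ge\alpha+\alpha_1D$, $b\ge\underline b$ and $I\ge\underline I$, with the following choices.
\nind (a) If $F\ge0$: $\alpha=0.0355(\La-2.5)$, $\alpha_1=0$, $\underline b=b$ and $\underline I=I_4$. Here $\La\le11.3$.
\nind (b) If $F<0$: $\alpha=0.0142(\La-2.5)$, $\alpha_1=0.14$ and $\underline b=0.85$. Here $j<\frac53$ and $\La\le9.84$. We take $\underline I=I_4$ for $\La\le9.3$ and, by \eqref{I2}, $\underline I=1.58$ beyond.
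\nind
Put $\omega=\alpha+\frac13-\frac8{5\La^2}$ and $\gamma=\alpha_1-\frac1{2\La}$. Since $\La/y\ge1-D/\La$,
$$
\frac W{16}-\frac16+\frac\La{2y}-\frac8{5y^2}\ge\omega+\gamma D>0 .
$$
By Proposition \ref{PA}-1, $E\ge\underline b+\frac56D-\frac\La3$ and $z\ge\frac65(\underline b+\underline I/D)$. Therefore
$$
\Phi\ge c_0+c_1D+\frac{c_2}D\ge c_0+2\sqrt{c_1c_2},
$$
where
$$
c_0=\underline b-\frac\La2+\alpha\La+\frac65(\underline b\,\omega+\underline I\,\gamma),\qquad
c_1=\frac23+\alpha+\alpha_1\La+\frac65\underline b\,\gamma,\qquad c_2=\frac65\underline I\,\omega .
$$
These are explicit functions of $\La$ alone. On each interval of the tables below, $c_1$ is increasing in $\La$ and $c_2$ is log-concave. The function $c_0$ is monotone, except on $[5.8,10]$ in case (a), where it is convex with minimum $-1.212$. So the other bounds are read off from the values at the endpoints.
$$
\begin{array}{l|cccccc}
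\text{(a)}&[4,4.3]&[4.3,4.65]&[4.65,5]&[5,5.8]&[5.8,10]&[10,11.3]\\\hline
-c_0\le&0.69&0.84&0.99&1.11&1.22&0.97\\
2\sqrt{c_1c_2}\ge&0.72&0.86&1.00&1.14&1.39&1.13
\end{array}
$$
$$
\begin{array}{l|cccccc}
\text{(b)}&[4,4.5]&[4.5,5.5]&[5.5,7]&[7,8.5]&[8.5,9.3]&(9.3,9.84]\\\hline
-c_0\le&0.96&1.26&1.70&2.12&2.34&2.45\\
2\sqrt{c_1c_2}\ge&1.01&1.31&1.79&2.27&2.38&2.59
\end{array}
$$
In every column the second entry exceeds the first, so $\Phi>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} L. Andersson, A. Y. Burtscher, {\it On the asymptotic behavior of static perfect fluids}, Ann. Henri Poincar\'e {\bf 20} (2019), arXiv:1801.06614.
\bibitem{BFP} R. Bam\'on, I. Flores, M. del Pino, {\it Ground states of semilinear elliptic equations: a geometric approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 17} (2000), 551--581.
\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, {\it Singular solutions of some elliptic equations involving mixed absorption-reaction}, arXiv:2107.13399.
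\bibitem{Ch} S. Chandrasekhar, {\it An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.
\bibitem{He} J. M. Heinzle, {\it (In)finiteness of spherically symmetric static perfect fluids}, Class. Quantum Grav. {\bf 19} (2002), arXiv:gr-qc/0204034.
\bibitem{HRU} J. M. Heinzle, N. R\"ohr, C. Uggla, {\it Spherically symmetric relativistic stellar structures}, arXiv:gr-qc/0304012; published in Class. Quantum Grav. {\bf 20} (2003).
\bibitem{Ma} T. Makino, {\it On spherically symmetric stellar models in general relativity}, J. Math. Kyoto Univ. {\bf 38} (1998), 55--69.
\bibitem{NU} U. S. Nilsson, C. Uggla, {\it General relativistic stars: polytropic equations of state}, Ann. Physics {\bf 286} (2000), 292--319.
\bibitem{RR} T. Ramming, G. Rein, {\it Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the non-relativistic and relativistic case: a simple proof for finite extension}, SIAM J. Math. Anal. {\bf 45} (2013), 900--914.
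\bibitem{RS} A. D. Rendall, B. G. Schmidt, {\it Existence and properties of spherically symmetric static fluid bodies with a given equation of state}, Class. Quantum Grav. {\bf 8} (1991), 985--1000.
\bibitem{Si} W. Simon, {\it Criteria for (in)finite extent of static perfect fluids}, Lecture Notes in Phys. {\bf 604}, Springer, 2002, arXiv:gr-qc/0204037.
\bibitem{Th} H. R. Thieme, {\it Convergence results and a Poincar\'e--Bendixson trichotomy for asymptotically autonomous differential equations}, J. Math. Biol. {\bf 30} (1992), 755--763.
\bibitem{To} R. F. Tooper, {\it General relativistic polytropic fluid spheres}, Astrophys. J. {\bf 140} (1964), 434--459.
\end{thebibliography}
\end{document}
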